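\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SSets}{\mathbf{SSets}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\node}{\mathsf{sup}}

\title{A short proof that simplicial W-types are fibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of van den Berg and Moerdijk that the
W-type of a Kan fibration between Kan complexes, and every stage of its rank
filtration, is fibrant over the base. The proof rests on the fact that a Kan
fibration over a simplex is a retract of a product projection. It uses
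neither right properness nor the existence of a model structure.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the fibrancy of W-types, the types of
well-founded trees in Martin-L\"of type theory. In Voevodsky's simplicial
model \cite{KL}, a family of types over a closed type is a Kan fibration
$f\colon B\to A$ between Kan complexes. Van den Berg and Moerdijk
\cite[\S3.2]{BM} proved that the map $W(f)\to A$ is then a Kan fibration as
well, and that the same holds for the trees of rank below any given ordinal.
They mention that Voevodsky probably knew that $W(f)$ is fibrant.

Their proof is an induction on rank. Its difficulty lies in the
\emph{Frobenius property}, which says that pulling back along a Kan fibration
preserves trivial cofibrations. They obtain this from right properness, by
way of geometric realization and a theorem of Quillen \cite{Q}. Today one
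could substitute a combinatorial argument. Moss \cite{M} builds the pullback
of a horn inclusion cell by cell. Gambino and Sattler \cite{GS} introduce a
class of strong homotopy equivalences, compare it in both directions with the
trivial cofibrations, and show that it is stable under pullback along
fibrations (see also \cite{GSS}). The most direct argument we know is
Barton's \cite{B}. He replaces horns by a class of generalised open boxes,
and shows that the pullback of one such box is a retract of another. There
are also treatments of W-types which change the construction by fibrant
replacement \cite{LS}, or which change the notion of fibration \cite{T}.

We will fill horns of trees directly. To fill a horn
$\Lambda\subseteq\Delta[n]$ one has to extend a map
$t\colon p^{-1}\Lambda\to Z$ over $E$, where $p\colon E\to\Delta[n]$ is a Kan
fibration and $Z$ is a Kan complex of smaller trees. We show that there is a
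retraction $r\colon\Delta[n]\times E\to E$ over $\Delta[n]$. It then suffices
to extend $tr$ from $\Lambda\times E$ to $\Delta[n]\times E$ and to restrict
the result to the graph of $p$. No weak equivalences or auxiliary classes of
maps appear, and all horns are treated alike.

From simplicial homotopy theory we assume one textbook result, the theorem of
Gabriel and Zisman on products of anodyne maps. Section 2 recalls W-types and
their rank. Section 3 contains the proof, followed by a variation which
covers dependent products.

The idea of retracting onto a graph is taken from Barton
\cite[Proposition~6]{B}, who uses the graph of a map to an interval. It goes
back to the ``generic point'' arguments of Coquand and others for cubical
sets (see \cite{HR}), and graphs of maps to higher cubes occur in
\cite{ACCRS}. The induction on rank is that of \cite{BM}, with its successor
and limit steps merged. Our contribution is to let the whole base simplex
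take the place of the interval; Remark~\ref{comparison} explains what this
saves. We know of no earlier proof along these lines, although
Lemma~\ref{retract} by itself may well be folklore.

\section{W-types}

We first fix the notation needed to state the theorem, following \cite{MP}
and \cite[\S2]{BM}. In this section $f\colon B\to A$ is an arbitrary map in
the category $\SSets$ of simplicial sets.

\begin{definition}
For a simplicial set $Z$, let $P_f(Z)\to A$ be the result of applying
$\Pi_f\colon\SSets/B\to\SSets/A$, the right adjoint of pullback, to the
projection $Z\times B\to B$. The \emph{W-type} of $f$ is the initial algebra
\[ \node\colon P_f(W(f))\to W(f) \]
of the endofunctor $P_f$.
\end{definition}

For a simplicial set $K$ over $A$, the adjunction gives a bijection
\begin{equation}\label{transpose}
\mathrm{Hom}_A(K,P_f(Z))\;\cong\;\mathrm{Hom}(K\times_A B,\,Z),
\end{equation}
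natural in $K$ and $Z$.

The W-type exists, and $\node$ is an isomorphism \cite{MP}. So each
$n$-simplex of $W(f)$ has a unique expression $\node_a(t)$, with
$a\colon\Delta[n]\to A$ and $t\colon\Delta[n]\times_A B\to W(f)$. The
canonical map $W(f)\to A$ sends it to $a$. In the construction of \cite{MP}
this simplex is a well-founded tree whose immediate subtrees are the values
of $t$. Its \emph{rank} is the ordinal defined recursively by
\[ \rk(\node_a(t))=\sup\{\,\rk(t(e))+1 \;:\;
   e\text{ a simplex of }\Delta[n]\times_A B\,\}. \]
Simplicial operators act on $t$ by precomposition, so they do not increase
rank. Hence the simplices of rank less than $\alpha$ form a simplicial subset
$W(f)_{<\alpha}$. By definition, $\node_a(t)$ has rank at most $\beta$
exactly when $t$ takes its values in $W(f)_{<\beta}$. In other words, $\node$
restricts to an isomorphism
\begin{equation}\label{successor}
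P_f(W(f)_{<\beta})\;\cong\;W(f)_{<\beta+1}\qquad\text{over }A.
\end{equation}

\section{Simplicial sets}

In this section we construct the retraction and use it to fill horns in
$W(f)_{<\alpha}$. Variables in a formula stand for simplices of a common
dimension, and a vertex also stands for its degeneracies.

\subsection{Kan fibrations over a simplex}

A \emph{Kan fibration} is a map with the right lifting property against the
horn inclusions $\Lambda^k[n]\subseteq\Delta[n]$, for $n\ge1$ and
$0\le k\le n$. It then has this property against all \emph{anodyne} maps,
that is, all maps generated from the horn inclusions by pushouts, transfinite
composites and retracts. Here is the result that we quote.

\begin{proposition}[{\cite[IV.2.2]{GZ}, \cite[Corollary I.4.6]{GJ}}]
\label{product}
If $K\subseteq L$ is anodyne and $X\subseteq Y$ is any inclusion of
simplicial sets, then
\[ (K\times Y)\cup(L\times X)\subseteq L\times Y \]
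is anodyne. In particular, so is $K\times Y\subseteq L\times Y$.
\end{proposition}

\begin{lemma}\label{retract}
For every Kan fibration $p\colon E\to\Delta[n]$ there is a map
$r\colon\Delta[n]\times E\to E$ such that
\[ p\,r(u,e)=u\qquad\text{and}\qquad r(pe,e)=e. \]
\end{lemma}

\begin{proof}
Let $J$ be the nerve of the poset $0\to2\leftarrow1$. The inclusion
$\{0\}\subseteq J$ is anodyne, since it attaches two edges in turn, each
along one endpoint. Let $h\colon J\times\Delta[n]\times\Delta[n]\to\Delta[n]$
be the nerve of the monotone map
\[ h(0,u,v)=v,\qquad h(2,u,v)=\max(u,v),\qquad h(1,u,v)=u, \]
and let $\Gamma=\{(pe,e)\}\subseteq\Delta[n]\times E$ be the graph of $p$. We
have $h(j,u,v)=v$ whenever $j=0$ or $u=v$, so the square
\[
\xymatrix@C=8pc{
(\{0\}\times\Delta[n]\times E)\cup(J\times\Gamma)
   \ar[r]^-{(j,u,e)\,\mapsto\,e} \ar[d] & E \ar[d]^{p} \\
J\times\Delta[n]\times E
   \ar[r]_-{(j,u,e)\,\mapsto\,h(j,u,pe)} \ar@{.>}[ur]^-{H} & \Delta[n] }
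\]
commutes. By Proposition~\ref{product} it has a diagonal filler $H$. Put
$r(u,e)=H(1,u,e)$. The lower triangle gives the first equation, and the upper
triangle gives the second.
\end{proof}

\subsection{Fibrancy of W-types}

We can now prove the theorem of \cite{BM}.

\begin{theorem}\label{main}
Let $A$ and $B$ be Kan complexes and let $f\colon B\to A$ be a Kan fibration.
Then $W(f)_{<\alpha}\to A$ is a Kan fibration for every ordinal $\alpha$, and
so is $W(f)\to A$.
\end{theorem}

\begin{proof}
Assume the first assertion for all ordinals below $\alpha$, and take a
lifting problem
\[
\xymatrix{
\Lambda \ar[r]^-{w} \ar[d] & W(f)_{<\alpha} \ar[d] \\
\Delta[n] \ar[r]_-{a} & A }
\]
with $\Lambda=\Lambda^k[n]$. Let $\beta<\alpha$ be the largest of the ranks
of the $n$ faces which make up the horn $w$, and put $Z=W(f)_{<\beta}$. By
the induction hypothesis $Z\to A$ is a Kan fibration, so $Z$ is a Kan
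complex.

Let $p\colon E\to\Delta[n]$ be the pullback of $f$ along $a$, and choose $r$
as in Lemma~\ref{retract}. Since $w$ lands in $W(f)_{<\beta+1}$, it
corresponds under \eqref{transpose} and \eqref{successor} to a map
$t\colon p^{-1}\Lambda\to Z$. The map $r$ sends $\Lambda\times E$ into
$p^{-1}\Lambda$, and by Proposition~\ref{product} the composite
$tr\colon\Lambda\times E\to Z$ extends to a map
$T\colon\Delta[n]\times E\to Z$. Define
\[ \bar t\colon E\to Z,\qquad \bar t(e)=T(pe,e). \]
If $pe$ lies in $\Lambda$, then $\bar t(e)=t\,r(pe,e)=t(e)$. By the
naturality of \eqref{transpose}, the simplex $\node_a(\bar t)$ therefore
restricts to $w$. It lies over $a$ and has rank at most $\beta$, so it solves
the lifting problem.

For the last assertion, take $\alpha$ greater than the ranks of all simplices
of $W(f)$.
\end{proof}

\begin{remark}\label{comparison}
Barton's argument \cite{B}, which is designed for more general categories,
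starts from a fibration over $Y\times\Delta[1]$ and moves points in the
second coordinate only. To apply it to Kan fibrations, one first identifies
these with the maps that lift against generalised open boxes, for which
\cite{B} appeals to Quillen's model structure. One then writes the pullback
of a box as a union of two pieces, chooses a second box, and checks that the
retraction respects each piece.

None of these steps is needed above. Since $r$ moves points over the whole
base, it exhibits $p^{-1}K$ as a retract of $K\times E$ for \emph{every}
$K\subseteq\Delta[n]$, and the shape of $K$ plays no role. For the same
reason we need no deformation of the horn, and no stability theorem for such
deformations as in \cite{GS,GSS}. A reader who grants the model structure, as
\cite{BM} and \cite{B} do, can even replace the proof of Lemma~\ref{retract}
by one sentence: the map $(p,1)\colon E\to\Delta[n]\times E$ is a section of
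a homotopy equivalence, hence a trivial cofibration, and so lifts
against~$p$.
\end{remark}

\begin{remark}
Proposition~\ref{product} concerns products only, and says nothing about
pulling back along a varying family. Some form of it is unavoidable. Let $F$
and $Z$ be Kan complexes with $F$ nonempty, and let $f$ be the composite
$F\to\Delta[0]\subseteq\Delta[0]\sqcup Z$. Then $P_f(X)=X^F\sqcup Z$, so
$W(f)_{<2}\cong Z^F\sqcup Z$. Thus Theorem~\ref{main} itself implies that
every map $\Lambda^k[n]\times F\to Z$ extends to $\Delta[n]\times F$.
\end{remark}

\subsection{Variations}

The same retraction also handles dependent products.

\begin{corollary}
The functor $\Pi_f$ preserves Kan fibrations whenever $f\colon B\to A$ is a
Kan fibration, for arbitrary $A$ and $B$.
\end{corollary}

\begin{proof}
Let $q$ be a Kan fibration between simplicial sets over $B$. A lifting
problem for a horn $\Lambda\subseteq\Delta[n]$ against $\Pi_f(q)$ determines
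a map $\Delta[n]\to A$. Let $p\colon E\to\Delta[n]$ be the pullback of $f$
along it. The problem transposes to one for $p^{-1}\Lambda\subseteq E$
against $q$. The maps $(p,1)$ and $r$ exhibit this inclusion as a retract of
$\Lambda\times E\subseteq\Delta[n]\times E$, so it is anodyne and the problem
has a solution.
\end{proof}

This corollary is the only consequence of right properness needed in
\cite[\S3.3]{BM}. The results proved there, on M-types and on initial
algebras of dependent polynomial functors, can therefore be based on
Lemma~\ref{retract} as well.

\end{document}
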